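\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\aff}{\mathbb A}
\newcommand{\proj}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\ct}{\mathcal T}
\newcommand{\cy}{\mathcal Y}
\newcommand{\oh}{\mathcal O}
\newcommand{\ma}{\mathcal{MA}}
\newcommand{\mz}{\mathcal{MZ}}
\newcommand{\fc}{\mathfrak C}
\newcommand{\fm}{\mathfrak M}
\newcommand{\fu}{\mathfrak U}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\vir}[1]{[#1]^{\mathrm{vir}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

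\begin{document}

\title[Degeneration Formulae for Relative and Rubber Potentials]
{A Short Proof of the Degeneration Formulae for Relative and Rubber Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Katz's differential equations for the relative and
rubber Gromov-Witten potentials. Both equations express the divisor of one
section of a line bundle. The splitting of the virtual cycle along this divisor
and the weight of a trivial cylinder are both derived from the local equation
$t=s^n$. The proof does not appeal to a gluing theorem, to virtual
localization, or to logarithmic or orbifold structures.
\end{abstract}
\maketitle

\section{Introduction}

Relative Gromov-Witten theory counts curves in a projective manifold $Z$ with
prescribed tangency to a smooth divisor $D$. In the construction of Li
\cite{Li1,Li2}, a curve that would fall into $D$ lands instead in a chain of
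$\proj^1$-bundles attached along $D$. The part of the curve in this chain is a
\emph{map to rubber}. Such maps can be defined for any line bundle $L$ on a
projective manifold $X$, the case at hand being $(X,L)=(D,N_{D/Z})$.

On the model of Symplectic Field Theory \cite{EGH}, Katz \cite{Ka1} collected
the relative invariants in a potential $F$ and the rubber invariants in a
potential $A$. The latter has a variable $\lambda$ that records the target
cotangent class. It belongs to a Weyl algebra, with product $*$, which acts on
a Fock space containing $F$. Write $\partial_c$ for the derivative that inserts
a class $c$ at an interior marked point. The main result of \cite{Ka1} is the
pair of \emph{degeneration formulae}
\begin{align}
\partial_{e\cup[D]}F&=\partial_{e|_D}A_{\lambda=0}\cdot F,
  && e\in H^*(Z),\label{rel}\\
\frac{\partial}{\partial\lambda}\partial_cA+\partial_{c_1(L)\cup c}A
  &=\partial_cA_{\lambda=0}*A, && c\in H^*(X).\label{rub}
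\end{align}
Our aim is to prove both by one short argument. We allow all genera,
disconnected curves and divisors, odd cohomology, and all powers of $\lambda$.

In section 2, we recall that the virtual cycles are pulled back from a stack
$\fu$ of maps to a universal target. Such a map is rigid except at the nodes
lying over the singular locus of the target. A node of contact order $n$
imposes the single equation
$$t=s^n,$$
where $t$ smooths the target and $s$ smooths the node. Hence $\fu$ is flat over
the stack of targets, and the multiplicity of a fiber is the product of the
contact orders.

In section 3, we define the potentials and find the weight of a trivial
cylinder of degree $n$. A cylinder with $k$ nodes has multiplicity $n^k$ and
has $n^{k+1}$ automorphisms, so its weight is $1/n$.

In section 4, we evaluate the fiber coordinate of the target at a marked point.
If the point is on level $j$, the result is $t_1\cdots t_j$ times a unit. The
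divisor of this section gives \eqref{rel} and \eqref{rub}. In section 5, we
deduce that the Hamiltonian of \cite{Ka1} has square zero.

The proof in \cite{Ka1} rests on three results: the relations among line
bundles of \cite{Ka2}, an adaptation of the gluing theorems of \cite{Li2}, and
the trivial cylinder theorem of \cite{Ka2}. A second argument for \eqref{rub}
uses relative virtual localization \cite{GV}. The shortest earlier route known
to us replaces the first result by the topological recursion relation of Maulik
and Pandharipande \cite[\S1.5]{MP}, but it still needs the other two. Gluing
theorems have since been proved with orbifold \cite{AF} and logarithmic
\cite{Ch,KLR,Ra} structures. There one changes the moduli stack and must count
the ways to put the extra structure on a glued map. We stay on Li's non-normal
stack, where two maps glue in only one way and the multiplicity is a length.
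One local computation, Lemma \ref{local}, then accounts for both gluing and
trivial cylinders. We take from the literature only the construction of the
moduli stacks and their virtual cycles, and the formal properties of virtual
pull-back \cite{Ma}.

Several of the ideas have earlier sources. The equation $t=s^n$ is that of
Harris and Mumford for admissible covers \cite{HM}, and it also underlies the
multiplicities in \cite{Li2}. Universal targets come from \cite{ACW,CMW,AMW}
and are used for logarithmic gluing in \cite{Ra}. Evaluating the equation of
$D$ at a marked point goes back to Gathmann \cite{Ga}, and our section is the
one used in \cite{Ka2}. We cut nodes as Behrend does in \cite{Be}. Lemma
\ref{wick} is standard Fock space algebra and appears in another form in
\cite{Ka1}.

We work over $\C$. Chow and cohomology groups have rational coefficients.

\section{Background}

\subsection{Relative Maps and Maps to Rubber}

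We treat two cases together. In the \emph{rubber case} we are given $(X,L)$. We
put $V=P=\proj_X(L\oplus1)$, with zero section $D_0$ at the top and infinity
section $D_\infty$ at the bottom. In the \emph{relative case} we are given
$(Z,D)$, and we put $V=Z$, $D_0=D$ and $(X,L)=(D,N_{D/Z})$.

Let $V[0]=V$. Let $V[k]$ be the blow-up of $V[k-1]\times\aff^1$ along
$D_0\times0$, and let $D_0\subset V[k]$ be the proper transform of
$D_0\times\aff^1$. This is a family over $\aff^k$ whose central fiber is $V$
with $k$ copies of $P$ stacked on top. Starting from the bottom, we number its
\emph{levels} $0,\dots,k$ and its \emph{singular divisors} $1,\dots,k$. Each
copy of $P$ may be dilated by $\C^*$, including level $0$ in the rubber case.
These targets form a smooth Artin stack $\ct$ with smooth charts $\aff^k$. It
is an open substack of $\fm_{0,3}$ in the relative case and of $\fm_{0,2}$ in
the rubber case, parameterizing chains of rational curves \cite[\S2.5]{GV},
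\cite{ACFW}. A target is \emph{split} if it is singular.

\begin{definition}
A \emph{map} over a scheme $S$ is an $S$-morphism $f$ from a family $C$ of
marked nodal curves, possibly disconnected or empty, to a family of targets,
subject to two conditions.
\begin{enumerate}
\item The divisor $f^*D_0$ is a sum of \emph{boundary} marked points with a
prescribed tuple of multiplicities $\mu^0$. In the rubber case the same holds
for $f^*D_\infty$ with a tuple $\mu^\infty$. The other marked points are
\emph{interior}.
\item Only nodes map to singular divisors. \'Etale locally at such a node
$uv=s$, with the target written as $xy=t$, the map is
\begin{equation}\label{predef}
x=\alpha u^n,\qquad y=\epsilon\alpha^{-1}v^n,
\end{equation}
where $\alpha$ is a unit on $C$ and $\epsilon$ is a unit on $S$.
\end{enumerate}
A map is \emph{stable} if its fibers have finite automorphism groups.
\end{definition}

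The second condition is pre-deformability. It is independent of the chosen
coordinates \cite[\S2]{Li1}, \cite[\S5.2]{Li2}.

Let $\mz_{I,\mu^0}$ and $\ma_{I,\mu^0,\mu^\infty}$ be the stacks of stable
relative and rubber maps with interior points labelled by $I$. Let
$\chi=\chi(\oh_C)$, and let $d$ be the class of the image of $C$ in $Z$ or $X$,
modulo algebraic equivalence. The locus with given $\chi$ and $d$ is a proper
Deligne-Mumford stack \cite{Li1,GV}. It is the disjoint union of the stacks of
\cite{Ka1} over all graphs with these invariants. The evaluation map $\Ev$ has
a factor $Z$ or $X$ for each interior point and a factor $X$ for each boundary
point.

Collapsing the upper levels maps a family of rubber targets over $S$ onto
$\proj((L\boxtimes L^\infty)\oplus1)$ for a line bundle $L^\infty$ on $S$. The
conormal bundle of $D_\infty$ is $L\boxtimes L^\infty$, so $L^\infty$ is the
target cotangent line bundle at $D_\infty$. In the relative case we put
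$L^\infty=\oh$. Let $\Psi=c_1(L^\infty)$.

\subsection{Universal Targets}

Put $\cb=B\Gm$. Let $Y\to\cy$ be the morphism $Z\to[\aff^1/\Gm]$ defined by $D$
in the relative case, and the morphism $X\to\cb$ defined by $L$ in the rubber
case. It is smooth and representable; let $T$ be its relative tangent bundle.
The universal line bundle $\cl$ on $\cy$ pulls back to $\oh(D)$ or to $L$. For
$(X,L)=(D,N_{D/Z})$, the second morphism is the restriction of the first over
$[0/\Gm]$. The two bundles called $T$ therefore agree on $D$.

Blowing up commutes with smooth base change. Thus every family of targets is
$Y\times_\cy W$, where the \emph{universal target} $W$ is locally pulled back
from $[\aff^1[k]/\Gm]$ or $[\proj^1[k]/\Gm]$. If $w$ is the coordinate on
$\aff^1\subset\proj^1$, the blow-ups have charts
$$x_jy_j=t_j\quad(1\le j\le k),\qquad x_1=w,\qquad x_{j+1}=y_j^{-1},$$
where $\Gm$ acts on $(x_j,y_j)$ with weights $(1,-1)$. In particular,
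\begin{equation}\label{coord}
w=t_1\cdots t_j\,x_{j+1}.
\end{equation}
The function $x_{j+1}$ is a unit at the points of level $j$ off the singular
and boundary divisors. Globally, $w$ is the tautological section of
$\cl\otimes L^\infty$, defined away from $D_\infty$.

Let $\fu$ be the stack of maps to the targets $W$, with given marking data and
with no stability condition. It is an Artin stack, locally of finite type,
because the conditions defining a map are locally closed in the stack of all
morphisms; compare \cite[Lemma A]{AMW}. It maps to $\ct\times\fm$, where $\fm$
is the smooth stack of marked nodal curves.

\subsection{The Local Equation}

\begin{lemma}\label{local}
Let $f$ be a $\C$-point of $\fu$ whose target has $k$ singular divisors. For
each node $\nu$ over a singular divisor, let $j(\nu)$ be the number of that
divisor and $n_\nu$ the contact order. Then $f$ has a formally versal
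deformation whose base is a power series ring over
$$\C[[t_1,\dots,t_k,\ (s_\nu)_\nu]]\big/\big(t_{j(\nu)}-s_\nu^{n_\nu}\big)_\nu .$$
Here the $t_j$ are the coordinates of the chart $\aff^k\to\ct$, and $s_\nu$ is
a smoothing parameter of $\nu$.
\end{lemma}

\begin{proof}
Choose a smooth chart $B\to\fm$ around the curve on which each $\nu$ has an
equation $uv=s_\nu$, with the $s_\nu$ part of a coordinate system. Fix a
deformation of the target and curve over an Artin local ring $R$, given by an
$R$-point of $\aff^k\times B$. We find the extensions of $f$ \'etale locally on
the curve.

Off the singular and boundary divisors, $W$ is locally isomorphic to the base,
so $f$ extends uniquely. Near a boundary divisor, $W$ is the product of the
base with $[\aff^1/\Gm]$. The map is then determined by the pull-back of that
divisor, which is prescribed, so again $f$ extends uniquely.

At a node $\nu$ of contact order $n$, we use $\Gm$ to make $\alpha=1$ in
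\eqref{predef}. The map becomes $(u^n,\epsilon v^n)$ with $\epsilon\in R^*$,
and the only condition on it is $t_{j(\nu)}=\epsilon s_\nu^n$. An isomorphism
with $(u^n,\epsilon'v^n)$ is a unit $g$ such that
$$(g-1)u^n=0,\qquad (g-\epsilon/\epsilon')v^n=0.$$
In the completed local ring, $g$ has a unique expansion
$g_0+\sum_{i>0}(a_iu^i+b_iv^i)$. The coefficients of $u^n,u^{n+1},\dots$ in the
first equation give $g_0=1$ and $a_i=0$. Likewise the second gives
$g_0=\epsilon/\epsilon'$ and $b_i=0$. Hence $g=1$ and $\epsilon=\epsilon'$.

The local extensions thus form a sheaf of sets whose stalks are single points
away from the nodes $\nu$. A global extension is therefore exactly a choice of
units $\epsilon_\nu$, lifting those of $f$, with
$t_{j(\nu)}=\epsilon_\nu s_\nu^{n_\nu}$. Finally, replace $s_\nu$ by
$\epsilon_\nu^{1/n_\nu}s_\nu$.
\end{proof}

\begin{corollary}\label{flat}
The morphism $\fu\to\ct$ is flat, so maps with non-split target are dense in
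$\fu$. The fiber of $\fu\to\ct$ has multiplicity $\prod_\nu n_\nu$ along its
component through $f$.
\end{corollary}

\begin{proof}
The displayed ring is free over $\C[[t_1,\dots,t_k]]$. Its quotient by the
$t_j$ is $\bigotimes_\nu\C[s_\nu]/(s_\nu^{n_\nu})$, which has length
$\prod_\nu n_\nu$.
\end{proof}

Over non-split targets, $\fu\to\ct\times\fm$ is an isomorphism. So $\fu$ is
generically reduced, and it has pure dimension once $\chi$ is fixed.

\subsection{Virtual Cycles}

A morphism $\phi$ of Deligne-Mumford type with a perfect obstruction theory has
a virtual pull-back $\phi^!$, provided its source has affine stabilizers. We
use the following properties \cite[\S\S3--4]{Ma}.
\begin{enumerate}
\item[(V1)] It is compatible with base change and products. It commutes with
finite representable push-forward, flat pull-back and Chern classes.
\item[(V2)] One has $(\psi\phi)^!=\phi^!\psi^!$ if the three obstruction
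theories form a triangle compatible with that of the cotangent complexes.
\item[(V3)] With the standard obstruction theories, it is flat pull-back for a
smooth morphism, and the refined Gysin map for a base change of a regular
embedding.
\end{enumerate}

Let $\cm$ be one of the stacks $\mz$ or $\ma$, and let $\pi:C\to\cm$ be its
universal curve. Composition with $Y\times_\cy W\to W$ defines
$\phi:\cm\to\fu$. A point of $\cm$ over a given point of $\fu$ is a lift of
$C\to\cy$ to $Y$ that satisfies the open condition of stability. Over a
square-zero extension with ideal $J$, the local extensions of this lift form a
torsor under $f^*T\otimes J$. This gives $\phi$ the perfect obstruction theory
$(R\pi_*f^*T)^\vee$, and the virtual cycle is
\begin{equation}\label{vc}
\vir{\cm}=\phi^![\fu].
\end{equation}
Such formulae are read for one $(\chi,d)$ at a time, on an open substack of
$\fu$ of finite type.

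The cycle \eqref{vc} is Li's. This is proved for pairs in \cite[\S5]{ACW} and
\cite[\S\S2.1, 3.2]{AMW}; see \cite{CMW} for a version for rubber. We recall
the argument, which is the same in both our cases and does not require $C$ to
be connected. Relative to $\ct\times\fm$, Li's obstruction is the torsor of
local pre-deformable extensions of $f$. For rubber only the stack $\ct$ changes
\cite[\S2.9]{GV}, and the same recipe applies to $\fu$. Pre-deformability
depends only on the composite to $W$, and $Y\to\cy$ is smooth. Hence the torsor
for $\cm$ surjects onto the torsor for $\fu$, and the fibers are the torsors
under $f^*T\otimes J$ above. The three obstruction theories are thus
compatible, so Li's cycle is $\phi^!$ of the virtual cycle of $\fu$. The latter
is $[\fu]$, since $\fu$ is unobstructed on the dense open locus of non-split
targets.

\section{Generating Functions}

\subsection{The Relative and Rubber Potentials}

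Choose homogeneous bases $\{e_i\}$ of $H^*(Z)$ and $\{c_i\}$ of $H^*(X)$, and
put
$$\theta=\sum\theta_ie_i,\quad \beta=\sum\beta_ic_i,\quad
p_n=\sum p_{n,i}c_i,\quad q_n=\sum q_{n,i}c_i\qquad(n\ge1).$$
Each variable has the parity of its class, so these sums are even and can be
reordered without signs. For a tuple $\mu$ of length $\ell(\mu)$, let
$p_\mu=p_{\mu_1}\times p_{\mu_2}\times\cdots$, and define $q_\mu$ likewise. We
write $m$ for the set $\{1,\dots,m\}$.

\begin{definition}
A \emph{trivial cylinder} of degree $n$ is a connected component of a rubber
map that has genus $0$, class $d=0$, no interior points, and one boundary point
of multiplicity $n$ at each end.
\end{definition}

\begin{definition}
The \emph{relative potential} $F$ and the series $A_|$ are
\begin{align*}
F&=\sum_{m,\mu^0}\frac1{m!\,\ell(\mu^0)!}\int_{\vir{\mz_{m,\mu^0}}}
 \hbar^{-\chi}z^d\,\Ev^*(\theta^{\times m}\times p_{\mu^0}),\\
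A_|&=\sum_{m,\mu^0,\mu^\infty}\frac1{m!\,\ell(\mu^0)!\,\ell(\mu^\infty)!}
 \int_{\vir{\ma_{m,\mu^0,\mu^\infty}}}\hbar^{-\chi}z^de^{\lambda\Psi}
 \Ev^*(\beta^{\times m}\times p_{\mu^0}\times q_{\mu^\infty}).
\end{align*}
The \emph{rubber potential} $A$ is the part of $A_|$ that comes from maps with
no trivial cylinder.
\end{definition}

We put $\partial_{e_i}=\partial/\partial\theta_i$ and
$\partial_{c_i}=\partial/\partial\beta_i$, and extend linearly in the
subscript. Let
$$\hat q_{n,i}=n\hbar\sum_jg^{ij}\frac{\partial}{\partial p_{n,j}},\qquad
\hat q_n=\sum_i\hat q_{n,i}c_i,$$
where $g^{ij}$ is the inverse of the Poincar\'e pairing. Its signs are fixed by
requiring that $\hat q_n$ applied to $p_n$ be
$n\hbar[\Delta]\in H^*(X\times X)$.

The Weyl algebra of \cite{Ka1} is the one in which $p$ and $q$ have the
commutation relations of $p$ and $\hat q$, while the other variables are
supercentral. Writing each $p$ to the left of each $q$, we regard its elements
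as supercommutative series $G(p,q)$. The product and the action are then
$$G*G'=G(p,q+\hat q)\,G',\qquad G\cdot F=G(p,\hat q)\,F,$$
where the derivatives act only on the right-hand factor. We also use the
composition
$$G\circ G'=G(p,\hat q')\,G'(p',q)\big|_{p'=0},$$
where $\hat q'$ differentiates in $p'$. Whenever the right-hand factor is $F$,
we first substitute $\lambda=0$, $\beta=\theta|_D$ and
$z^d\mapsto z^{\iota_*d}$ in $G$, where $\iota:D\to Z$ is the inclusion.

Suppose that $G=\sum_\eta G_\eta(q_\eta)/r!$ and
$G'=\sum_\eta G'_\eta(p_\eta)/r!$. Here $r=\ell(\eta)$, and $G_\eta,G'_\eta$
are linear forms on $H^*(X^r)$, compatible with reordering $\eta$. There are
$r!$ ways to match $r$ derivatives with $r$ variables, so
\begin{equation}\label{comp}
G\circ G'=\sum_\eta\frac{\hbar^r\eta_1\cdots\eta_r}{r!}\,
(G_\eta\otimes G'_\eta)[\Delta],
\end{equation}
where $\Delta$ is the diagonal of $X^r$.

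For the potentials and their derivatives, each coefficient of these products is
a finite sum. Indeed, fix a monomial of the product. The classes $d$ of the two
factors are effective with fixed sum, so they have finitely many values. The
relation $\sum\mu^0_i-\sum\mu^\infty_i=\int_dc_1(L)$ for the left factor then
bounds the multiplicities being matched. Finally, stability bounds both values
of $\chi$ from above, and their sum is bounded.

\subsection{Trivial Cylinders}

Let $\cm=\ma_{I,\mu^0,\mu^\infty}$. Let
$\cm_|\subset\ma_{I,(\mu^0,n),(\mu^\infty,n)}$ be the open and closed substack
where the two new points lie on one trivial cylinder.

\begin{lemma}\label{cyl}
Forgetting the cylinder and recording its image in $X$ defines a morphism
$\rho:\cm_|\to\cm\times X$ over $\ct$, and
$$\rho_*\vir{\cm_|}=\frac1n\,\vir{\cm}\times[X].$$
\end{lemma}

\begin{proof}
Let $\cc\to\ct$ be the stack of trivial cylinders of degree $n$ that are stable
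as maps to a fixed target. Every non-contracted component of such a cylinder
lies on an ascending path between the two marked points, and the dual graph is
a tree. So the cylinder is a chain with one $\proj^1$ on each level, and each
$\proj^1$ covers a fiber by $u\mapsto u^n$. Every dilation lifts to this chain,
in finitely many ways. Adding the cylinder therefore has no effect on
stability, and $\cm_|=\cm\times_\ct\cc$.

On a cylinder $f^*T$ is trivial, so $H^1(f^*T)=0$. Thus $\cc$ is smooth and
unobstructed over an open substack $\fc$ of its universal stack. By Corollary
\ref{flat}, $\fc$ is flat over $\ct$. Applying (V1)--(V3) to
$$\cm\times_\ct\cc\longrightarrow\cm\times_\ct\fc\longrightarrow
\fu\times_\ct\fc$$
shows that $\vir{\cm_|}$ is the flat pull-back of $\vir\cm$.

Over an open set $X'\subset X$ on which $L$ is trivial, $\cc$ is the product of
$X'$ with the corresponding stack for a point. Hence $\rho$ is also flat, and
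$\vir{\cm_|}=\rho^*(\vir\cm\times[X])$. Since $\rho$ is proper, it remains to
find the degree of a fiber. Over a target with $k$ singular divisors, the fiber
has one point. This point has multiplicity $n^k$ by Corollary \ref{flat}, and
its automorphism group has order $n^{k+1}$. The degree is $1/n$.
\end{proof}

Put $K=\sum_n\frac1{n\hbar}\int_Xp_nq_n$.

\begin{corollary}\label{exp}
$A_|=Ae^K$, the product being that of supercommutative series.
\end{corollary}

\begin{proof}
A cylinder has $\chi=1$, and $\rho$ preserves $\Psi$. By Lemma \ref{cyl}, each
cylinder therefore contributes a factor $K$. Adding $k$ cylinders to a map with
$a$ and $b$ boundary points at the two ends involves
$\binom{a+k}k\binom{b+k}kk!$ choices of labels. Dividing by $(a+k)!(b+k)!$
leaves $1/(a!\,b!\,k!)$.
\end{proof}

\begin{lemma}\label{wick}
$(Ge^K)\circ F=G\cdot F$ and $(Ge^K)\circ(G'e^K)=(G*G')e^K$.
\end{lemma}

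\begin{proof}
The operator $e^{K(p,\hat q')}$ is the translation $p'\mapsto p'+p$. So
composing on the left with $Ge^K$ is the operator $G(p,\hat q)$, which is the
first identity. The second follows because $\hat q_nK=q_n$, and hence
$e^{-K}\hat q_ne^K=q_n+\hat q_n$.
\end{proof}

\section{Degeneration Formulae}

\subsection{Splitting the Virtual Cycle}

Let $\cm$ be $\mz_{I,\mu^0}$ or $\ma_{I,\mu^0,\mu^\infty}$, and fix an interior
point $\bullet\in I$. A \emph{splitting} $\Upsilon$ consists of a decomposition
$I=I_t\sqcup I_b$ with $\bullet\in I_t$, and a tuple $\eta$ of $r\ge0$ positive
integers. Its top and bottom stacks are
$$\cm_t=\ma_{I_t,\mu^0,\eta},\qquad
\cm_b=\mz_{I_b,\eta}\ \text{ or }\ \ma_{I_b,\eta,\mu^\infty}.$$
Joining the two targets, and the $r$ pairs of boundary points, gives
$$\Phi:\cm_\Upsilon=\cm_t\times_{X^r}\cm_b\longrightarrow\cm.$$

\begin{theorem}\label{split}
In the Chow group of $\cm$,
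$$\big(\Psi+\ev_\bullet^*c_1(\cl)\big)\cap\vir\cm=
\sum_\Upsilon\frac{\eta_1\cdots\eta_r}{r!}\,
\Phi_*\Delta^!\big(\vir{\cm_t}\times\vir{\cm_b}\big).$$
\end{theorem}

\begin{proof}
We prove the corresponding identity on $\fu$ and then apply $\phi^!$.

\smallskip
\emph{Step 1: gluing.} Let $\fu_t$ and $\fu_b$ be the universal stacks of
$\cm_t$ and $\cm_b$. The boundary divisors of a universal target are copies of
$\cb$, so gluing is defined on $\fu_\Upsilon=\fu_t\times_{\cb^r}\fu_b$. This
stack is a $\Gm^r$-torsor over $\fu_t\times\fu_b$. By Corollary \ref{flat}, the
glued target has exactly one singular divisor on a dense open substack of it.

To lift a family in $\fu$ to $\coprod_\Upsilon\fu_\Upsilon$, one chooses a
singular divisor below $\bullet$ and orders the nodes over it. Neither the
divisor nor these nodes may be smoothed in the family. Smooth-locally on $\fu$,
therefore, $\Phi:\coprod\fu_\Upsilon\to\fu$ is the disjoint union of the closed
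embeddings
\begin{equation}\label{branch}
\{t_i=0,\ \ s_\nu=0\text{ for all $\nu$ with }j(\nu)=i\},
\end{equation}
one for each singular divisor $i$ below $\bullet$ and each ordering of its
nodes. In particular, $\Phi$ is finite and representable.

\smallskip
\emph{Step 2: the divisor.} An interior point never meets a singular or
boundary divisor. Evaluating $w$ at $\bullet$ thus gives a section $\sigma$ of
$\ev_\bullet^*\cl\otimes L^\infty$ on $\fu$. Near a map with $\bullet$ on level
$j$, equation \eqref{coord} shows that $\sigma$ is $t_1\cdots t_j$ times a
unit.

Since $\fu\to\ct$ is flat, $\sigma$ defines a Cartier divisor, and the maps
whose targets have two or more singular divisors form a locus of codimension at
least two. Outside this locus, $\sigma$ vanishes where there is one singular
divisor and $\bullet$ lies above it. Let $\eta_1,\dots,\eta_r$ be the contact
orders at such a point. The divisor has local equation $t_1$, so its
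multiplicity is $\eta_1\cdots\eta_r$ by Corollary \ref{flat}. By Lemma
\ref{local} its reduction is \eqref{branch}, which $\Phi$ covers $r!$ times.
Hence
\begin{equation}\label{univ}
\big(\Psi+\ev_\bullet^*c_1(\cl)\big)\cap[\fu]=
\sum_\Upsilon\frac{\eta_1\cdots\eta_r}{r!}\,\Phi_*[\fu_\Upsilon].
\end{equation}

\smallskip
\emph{Step 3: pull-back.} A lift to $Y$ on a glued curve $C=C_t\cup C_b$ is a
pair of lifts that agree at the $r$ nodes. The glued map is stable exactly when
both halves are. Thus $\cm\times_\fu\fu_\Upsilon=\cm_\Upsilon$. By \eqref{vc},
\eqref{univ} and (V1), it suffices to prove that
\begin{equation}\label{cut}
\phi^![\fu_\Upsilon]=\Delta^!\big(\vir{\cm_t}\times\vir{\cm_b}\big).
\end{equation}

Factor the diagonal as
$$X^r\overset{\delta}{\longrightarrow}(X\times_\cb X)^r
\overset{\tau}{\longrightarrow}X^r\times X^r.$$
Here $\tau$ is a $\Gm^r$-torsor, and $\delta$ is a closed embedding of smooth
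varieties whose normal bundle has one summand $T$ for each factor. There is a
corresponding factorization
$$\cm_\Upsilon\longrightarrow\cm_t\times_{\cb^r}\cm_b\longrightarrow
\fu_\Upsilon,$$
whose arrows are base changes of $\delta$ and of $\phi_t\times\phi_b$.
Normalizing the $r$ nodes gives a triangle
$$R\pi_*f^*T\longrightarrow R\pi_{t*}f_t^*T\oplus R\pi_{b*}f_b^*T
\longrightarrow\bigoplus_\nu\ev_\nu^*T .$$
Its dual relates the obstruction theories of $\phi$, $\phi_t\times\phi_b$ and
$\delta$. It is compatible with the obstructions, because the torsor of local
lifts on $C$ is the fiber product of the torsors on $C_t$ and $C_b$ over the
torsor at the nodes. (This is the compatibility used to cut edges in
\cite{Be}; see \cite[\S6]{Wi} for its formulation with torsors.) Now
(V1)--(V3) give
$$\phi^![\fu_\Upsilon]=\delta^!(\phi_t\times\phi_b)^![\fu_\Upsilon]
=\delta^!\tau^*\big(\vir{\cm_t}\times\vir{\cm_b}\big).$$
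Since $\delta^!\tau^*=\Delta^!$, this is \eqref{cut}.
\end{proof}

\begin{example}
For $\eta=(4,6)$ the local equation is $t=s_1^4=s_2^6$. This curve has two
branches, and $t$ vanishes to order $12$ on the normalization of each. A
logarithmic proof such as \cite{KLR} obtains the factors $2$ and $12$ by
separate arguments. Step 2 needs only their product, the length $24$ of
$\C[s_1,s_2]/(s_1^4,s_2^6)$.
\end{example}

\subsection{The Differential Equations}

\begin{theorem}[{Katz \cite[Theorems 4.4.2 and 4.4.6]{Ka1}}]\label{main}\

\begin{enumerate}
\item[(a)] Let $F$ be the relative potential of $(Z,D)$ and $A$ the rubber
potential of $(D,N_{D/Z})$. If $e_j\cup[D]=\sum_lN_{jl}e_l$ and
$e_j|_D=\sum_lM_{jl}c_l$, then
$$\sum_lN_{jl}\frac{\partial F}{\partial\theta_l}=
\sum_lM_{jl}\frac{\partial A_{\lambda=0}}{\partial\beta_l}\cdot F.$$
\item[(b)] Let $A$ be the rubber potential of $(X,L)$. If
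$c_1(L)\cup c_i=\sum_jN_{ij}c_j$, then
$$\frac{\partial}{\partial\lambda}\frac{\partial A}{\partial\beta_i}
+\sum_jN_{ij}\frac{\partial A}{\partial\beta_j}
=\frac{\partial A_{\lambda=0}}{\partial\beta_i}*A.$$
\end{enumerate}
\end{theorem}

\begin{proof}
These are \eqref{rel} and \eqref{rub} written in bases. Take
$I=\{\bullet,1,\dots,m\}$ in Theorem \ref{split}. Insert $e$ or $c$ at
$\bullet$, use the integrand of $F$ or $A_|$ for the remaining points, and sum
with the factorials that define these series.

On $\cm_\Upsilon$, the curve classes add and $\chi=\chi_t+\chi_b-r$. The class
$\Psi$ is pulled back from $\cm_b$, since $D_\infty$ lies in the bottom half,
so the top factor has no $\lambda$. In the relative case, the interior points
of the top half evaluate into $D$. The choices of $I_t$ turn $1/m!$ into the
corresponding factors for the two halves. Finally, $\Delta^!$ inserts the class
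of the diagonal. The sum over $\Upsilon$ is therefore \eqref{comp}, and we
obtain
\begin{align*}
\partial_{e\cup[D]}F&=(\partial_{e|_D}A_|)_{\lambda=0}\circ F,\\
\frac{\partial}{\partial\lambda}\partial_cA_|+\partial_{c_1(L)\cup c}A_|
&=(\partial_cA_|)_{\lambda=0}\circ A_|.
\end{align*}
Substitute $A_|=Ae^K$ from Corollary \ref{exp}, noting that $K$ involves
neither $\beta$ nor $\lambda$. By Lemma \ref{wick}, the first equation is
\eqref{rel} and the second is \eqref{rub} multiplied by $e^K$.
\end{proof}

\section{Hamiltonian Formalism}

\subsection{The Square of the Hamiltonian}

Write $A_0=A_{\lambda=0}$. Let $\{a_i\}$ be a homogeneous basis of the kernel
of multiplication by $c_1(L)$ on $H^*(X)$, and let $\{b_j\}$ be homogeneous
classes representing a basis of the cokernel. Take supercentral variables
$\sigma_i$ of parity opposite to $a_i$, and $\tau_j$ of the parity of $b_j$.
The Hamiltonian of \cite{Ka1} is
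$$H=\sum_i\sigma_i\,\partial_{a_i}A_0\Big|_{\beta=\sum\tau_jb_j}.$$

\begin{corollary}[{Katz \cite[Theorem 6.3.2]{Ka1}}]
$H*H=0$.
\end{corollary}

\begin{proof}
Let $a$ and $b$ be homogeneous classes killed by $c_1(L)$. After multiplying
odd classes by auxiliary odd parameters, we may treat both as even. Set $c=a$
and $\lambda=0$ in \eqref{rub} and apply $\partial_b$. This gives
$$\partial_aA_0*\partial_bA_0=
\partial_a\partial_b\frac{\partial A}{\partial\lambda}\Big|_{\lambda=0}
-(\partial_a\partial_bA_0)*A_0 .$$
The right side is symmetric in $a$ and $b$. Hence any two summands of $H$,
distinct or not, supercommute. They are odd, so their sum has square zero.
\end{proof}

\end{document}
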